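# Exact saturation numbers of $K_{3,3}$ and $K_{2,\dots,2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all sufficiently large $n$, we prove that $\operatorname{sat}(n,K_{3,3})=3n-9$, and we prove the 2007 conjecture of Gould and Schmitt on $\operatorname{sat}(n,K_{2,\dots,2})$. We also show that the saturation number of every complete multipartite graph is eventually an exact linear function of $n$ on each parity class.

## 1. Introduction

A graph is *$F$-saturated* if it contains no copy of $F$, but adding any missing edge creates one. The least number of edges in such a graph on $n$ vertices is $\operatorname{sat}(n,F)$.

Let $F=K_{s_1,\dots,s_r}$ with $s_1\le\dots\le s_r$, and put
$$p=s_1+\dots+s_{r-1}-1,\qquad d=s_r-1,\qquad \lambda=p+d/2 .$$
We assume $p,d\ge1$, which excludes only the classical cases of stars and cliques.

**Previous results.** Bohman, Fonoberova and Pikhurko [1] proved that $\operatorname{sat}(n,F)=\lambda n+O(n^{3/4})$, with error $O(1)$ when $s_{r-1}<s_r$. Their result was extended in [9], and we claim no novelty for the estimate $\lambda n+O(1)$.

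Exact values are known for large $n$ when only one part has size greater than one [4, 11]. They are also known for $K_{2,2}$ [10], $K_{2,3}$ [5] and the wheel $W_4=K_{1,2,2}$ [12]. Two basic cases have remained open.

* Huang, Lei, Shi and Zhang [8] proved that $\operatorname{sat}(n,K_{3,3})\le 3n-9$ for $n\ge9$. They proved the matching lower bound for graphs of minimum degree $2$ or at least $5$.
* Gould and Schmitt [6] conjectured that for $r\ge3$ the $r$-partite graph $K_{2,\dots,2}$ has saturation number $\lceil((4r-5)n-4r^2+6r-1)/2\rceil$. They proved this for graphs of minimum degree $2r-3$.

**New results.** We settle both problems for large $n$, with no degree assumption.

**Theorem 1.** For all sufficiently large $n$, $\operatorname{sat}(n,K_{3,3})=3n-9$.

**Theorem 2.** Let $k\ge5$ and $2\le j\le k/2$, and let $K_k-jK_2$ be $K_k$ with $j$ disjoint edges deleted. For all sufficiently large $n$,
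$$\operatorname{sat}(n,K_k-jK_2)=\left\lceil\frac{(2k-5)n-k^2+3k-1}{2}\right\rceil .$$

The case $k=2r$, $j=r$ is the Gould–Schmitt formula.

**Theorem 3.** For every $F$ as above there are constants $c_0,c_1$ such that $\operatorname{sat}(n,F)=\lambda n-c_{n\bmod 2}$ for all sufficiently large $n$. If $s_r$ is odd, then $c_0=c_1$.

Theorem 2 also gives, for large odd $n$,
$$\operatorname{sat}(n,K_1\vee W_4)=n-2+\operatorname{sat}(n-1,W_4).$$
So the Cameron–Puleo inequality $\operatorname{sat}(n,K_1\vee F)\le n-1+\operatorname{sat}(n-1,F)$ [3] can be strict infinitely often for a connected $F$. The examples of strictness in [7] have an isolated vertex.

Our thresholds on $n$ come from Ramsey's theorem. We do not settle small $n$.

**Method.** For $W_4$, Song, Hu, Ji and Cui [12] fix a vertex $x$ of minimum degree. They show that a vertex with few neighbours in $N(x)$ has a *shadow*, a neighbour with more neighbours in $N(x)$, and they charge edges accordingly. A related layering is used in [8]. We show that every extremal graph contains a $p$-set that supplies shadows as if it were the neighbourhood of a vertex of degree $p$, whatever the minimum degree is.

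We write $X+y$ for $X\cup\{y\}$. A set is *complete to* another if all edges between them are present.

## 2. Roots and shadows

The graph $F$ has $p+d+2$ vertices and minimum degree $p+1$. Let $F^-$ be $F$ without its last part.

Any $d+2$ or more vertices of $F$ span a connected subgraph. Hence the join of $K_p$ with disjoint copies of $K_{d+1}$ and at most one smaller clique is $F$-free. Adding an edge creates $K_p\vee K_{1,d+1}\supseteq F$. Thus $\operatorname{sat}(n,F)\le\lambda n$.

Let $G$ be $F$-saturated. For a $p$-set $S$, let $A$ be its common neighbourhood and let $B=V(G)\setminus(S\cup A)$. The *shadows* of $y\notin S$ are its neighbours in $A$. Call $S$ a *root* if

* $G[S+y]$ contains $F^-$ for every $y\notin S$, and
* every vertex of $B$ has at least $d$ shadows.

Since $G$ is $F$-free, every vertex outside a root has at most $d$ shadows. In particular, every vertex of $B$ has exactly $d$.

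**Proposition 4.** An $n$-vertex $F$-saturated graph $G$ has at least $\lambda n-O(1)$ edges. If $e(G)\le\lambda n$ and $n$ is large, then $G$ has a root.

Put $D=(p+1)(4\lambda+1)$. A vertex is *low* if its degree is at most $D$, and *high* otherwise. A low vertex $u$ is *good* if $N(u)$ contains disjoint sets $K,W$, complete to each other, such that:

* all vertices of $K$ are high;
* for some $i$, $|W|=s_i-1$ and $K+u$ is the vertex set of a copy of $F$ minus its $i$-th part.

In that case $|K|\ge p$ and $|K|+|W|=p+d$.

**Lemma 5.** There is $M=M(F)$ such that any $M$ low vertices include a good vertex, and include two vertices with at least $p$ common high neighbours.

*Proof.* Pass to a large independent subset and apply the sunflower lemma to its closed neighbourhoods. For $M$ large, we obtain an arbitrarily large independent set $U$ with $N(u)=C\sqcup L_u$ for $u\in U$, where the sets $L_u$ are pairwise disjoint. As $|U|>D$, all vertices of $C$ are high. Order $U$ and each $L_u$. For $u<v$ in $U$, fix a copy $F_{uv}$ of $F$ in $G+uv$.

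Suppose every $F_{uv}$ contains some $a\in L_u$ and some $b\in L_v$. Then $a$ lies in the part of $v$, and $b$ in the part of $u$, so $ab\in E(G)$. The other $r-2$ parts lie in $C$. Colour $uv$ by these parts and by the positions of $a$ and $b$. The number of colours is bounded, so Ramsey's theorem gives a monochromatic set of size $2s_r$. The vertices $a$ of its first half, the vertices $b$ of its second half, and the $r-2$ fixed parts contain $F$, a contradiction.

So, after possibly exchanging $u$ and $v$, some $F_{uv}$ avoids $L_v$. Let $W+v$ be the part containing $v$, and let $K$ be the set of remaining vertices of $F_{uv}$ other than $u$. Then $K\subseteq C$ and $W\subseteq N(u)$. Hence $u$ is good and $|C|\ge p$. ∎

*Proof of Proposition 4.* Call $u$ *regular* if it is good, has degree $p+d$, and has exactly $p$ high neighbours. Denote the set of these by $S(u)$. The low neighbours of a regular vertex $u$ are complete to $S(u)$, so adjacent regular vertices have the same set $S(u)$. By Lemma 5, fewer than $M$ low vertices are not good, and there are fewer than $M$ distinct sets $S(u)$.

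Let $\varepsilon=1/(4p+4)$. Each edge distributes weight $1$ as follows.

* A low–low or high–high edge splits it equally.
* An edge between a regular vertex and a high vertex gives all of it to the regular end.
* Any other edge gives $\varepsilon$ to its high end and $1-\varepsilon$ to its low end.

A regular vertex receives $\lambda$. A good non-regular vertex of degree $g$ with $h$ high neighbours receives $g/2+h(1/2-\varepsilon)\ge\lambda+1/4$, because $g\ge p+d$ and $h\ge p$, with one inequality strict. A high vertex with no regular neighbour receives at least $\varepsilon D=\lambda+1/4$. At most $(p+1)M$ vertices remain. So if $m$ vertices are non-regular, then
$$e(G)\ge\lambda n+m/4-O(1).$$

Now let $e(G)\le\lambda n$, so that $m=O(1)$. For large $n$, there is a low vertex $v$ whose ball of radius $2$ in the subgraph induced by the low vertices is entirely regular. Put $S=S(v)$. For $y\in A$ we have $G[S+y]\cong G[S+v]\supseteq F^-$.

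Let $y\in B$. Then $y$ is adjacent to no regular $w$ with $S(w)=S$. Take a copy $F'$ of $F$ in $G+vy$. If $F'$ contains a low neighbour $w$ of $v$, then $w$ and $y$ lie in the same part. All $F'$-neighbours of $y$ are then neighbours of $w$, so all except $v$ lie in $S$. There are at least $p$ of these, contradicting $y\notin A$.

Hence the $F'$-neighbourhood of $v$ is exactly $S+y$. This set spans $F^-$, and the other $d$ vertices in the part of $v$ are shadows of $y$. ∎

*Proof of Theorem 3.* The function $\varphi(n)=\operatorname{sat}(n,F)-\lambda n$ is bounded and takes values in $\frac12\mathbb Z$. For all large $m$ with $dm$ even, there is a $d$-regular $C_4$-free graph $R$ on $m$ vertices [2]. Take a large extremal graph $G$ with root $S$, add $R$, and join $R$ completely to $S$.

The new graph is $F$-free. Indeed, a copy of $F$ minus $S$ is connected. If it lay in $R$, it would contain a complete bipartite graph on $d+2$ vertices, and hence a $C_4$ or a vertex of degree $d+1$.

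The new graph is also saturated. Add a missing edge $vy$ with $v\in R$.

* If $y\in A\cup R$, then $S+v$ spans $F^-$, and $N_R(v)+y$ is a last part.
* If $y\in B$, then $S+y$ spans $F^-$, and $v$ together with the shadows of $y$ is a last part.

So $\varphi(n+m)\le\varphi(n)$ whenever $n\ge n_0$, $m\ge m_0$ and $dm$ is even. On each parity class, $\varphi$ therefore eventually equals its minimum over $n\ge n_0$ in that class. If $d$ is even, the two minima agree. ∎

## 3. Proof of Theorem 2

Here $F=K_k-jK_2$, $p=k-3\ge2$ and $d=1$. A *certificate* for a non-edge $uv$ is a $k$-set containing $u,v$ in which the non-edges of $G+uv$ form a matching of size at most $j$. Define $\Delta$ by
$$e(G)=\binom p2+p(n-p)+\frac{n-p-\Delta}2 .$$
It suffices to construct saturated graphs with $\Delta\in\{p,p+1\}$, and to prove $\Delta\le p+1$ for extremal graphs.

### Construction

We generalise a construction in [12]. Join a $p$-clique $S$ to a perfect matching. Let $aw$ be a matching edge, and put $T=S+a$. For each $t\in T$, add a vertex $x_t$ with neighbourhood $T\setminus\{t\}$, omitting $x_a$ if the parity of $n$ requires it. Then $\Delta\in\{p,p+1\}$.

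The vertices $x_t$ have degree $p$, so they lie in no copy of $F$. Among any three matching vertices, one is non-adjacent to the other two. Hence the graph is $F$-free. The following certificates cover all non-edges.

| Non-edge | Certificate |
|---|---|
| $x_tx_{t'}$ | $T+x_t+x_{t'}$ |
| $x_tt$ or $x_tw$ | $T+w+x_t$ |
| $x_ty$, where $t\in S$ and $y\ne a,w$ is a matching vertex | $T+x_t+y$ |
| $yz$, where $zz'$ is a matching edge and $y$ is $x_a$ or a matching vertex | $S+y+z+z'$ |

### Lower bound

Let $G$ be extremal and let $S$ be any root. The non-edges in each set $S+y$ form a matching. Suppose $S$ contains $i$ non-edges, and call their $2i$ ends *paired*. A paired vertex is adjacent to every other vertex except its partner. Each vertex of $B$ has one shadow and misses exactly one vertex of $S$, which is unpaired.

Let $d^*(y)$ be the degree of $y$ in $G[A]$ or $G[B]$, whichever contains it. Then
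$$\Delta=2i+\sum_{y\notin S}(1-d^*(y)).\tag{1}$$
Certificates show that $\delta(G)\ge p$.

**Case 1: $\delta(G)>p$.** Take a root from Proposition 4. Now $d^*\ge1$ on $B$. Let $I$ be the set of isolated vertices of $G[A]$, and put $X=\sum_{y\in B}(d^*(y)-1)$. Then $\Delta=2i+|I|-X$.

Suppose $u,v\notin S$ are non-adjacent and have no common neighbour outside $S$. A certificate for $uv$ has one or two further vertices outside $S$, since each of them misses $u$ or $v$.

* If it has one, it contains $S$. Then one of $u,v$ lies in $A$ and the other has a shadow.
* If it has two, then $G-S$ contains a $u$–$v$ path of length three.

Consequently, each pair $u,v\in I$ gives an edge $e_{uv}$ of $G[B]$ whose ends have shadows $u$ and $v$. These edges are distinct.

At most one of them is a component of $G[B]$. Otherwise, take two such edges $e_{uv},e_{u'v'}$, named so that $u\notin\{u',v'\}$ and $u'\notin\{u,v\}$. Their ends with shadows $u$ and $u'$ have no common neighbour outside $S$ and satisfy neither alternative above.

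A component of $G[B]$ with $c\ge2$ edges contributes at least $c-1\ge c/2$ to $X$. Hence $\binom{|I|}2\le 2X+1$. This forces $|I|-X\le2$, since $\binom m2>2m-5$ for all $m$.

If $B\ne\emptyset$, then $2i\le p-1$. If $B=\emptyset$, then $|I|\le1$. Either way, $\Delta\le p+1$.

**Case 2: some vertex $x$ has degree $p$.** Put $S=N(x)$. A certificate for $xy$ has the form $S+x+y+w$, where $w$ misses $x$. So $w$ is complete to $S+y$, and $S+y$ spans $F^-$. Thus $S$ is a root, and $x$ is the only isolated vertex of $G[A]$.

Let $x_1,\dots,x_m$ be the vertices with $d^*=0$. They have degree $p$ and are pairwise non-adjacent, and (1) gives $\Delta\le2i+m$. In a certificate for $x_ax_b$, each of $x_a,x_b$ misses exactly one vertex, and these two vertices differ. So $|N(x_a)\cap N(x_b)|=p-1$, and the certificate is $N[x_a]\cup N[x_b]$.

Distinct $p$-sets that pairwise meet in $p-1$ elements either lie in one $(p+1)$-set or share a $(p-1)$-set. In the first situation, each $N(x_a)$ omits a different unpaired vertex of that set. So $m\le p+1-2i$, as required.

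In the second situation, $N(x_a)=C+w_a$, where $C$ contains all paired vertices. The certificates show that $i+2\le j$ and that the $w_a$ form a clique complete to $C$. Four of them together with $C$ would contain $F$, so $m\le3$.

Hence $\Delta\le p+1$ unless $2i=p-1$. In that event $i\ge1$ and $j=k/2$. But a non-edge inside $S$ is disjoint from all other non-edges of $G$, so its certificate would already span $F$ in $G$. This contradiction completes the proof. ∎

## 4. Proof of Theorem 1

By the upper bound in [8] and Proposition 4, it suffices to prove the following.

**Proposition 6.** Every $n$-vertex $K_{3,3}$-saturated graph $G$ with a root has at least $3n-9$ edges.

Here a root is simply a pair $S$ such that every vertex of $B$ has two shadows. We use the following terms.

* The *label* $\pi(y)$ of $y\notin S$ is its set of shadows. It has size at most $2$, with equality on $B$.
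* The components of $G[A]$ are cycles and paths, where a single vertex counts as a path. Let $q$ be the number of paths.
* A *free tree* is a component of $G[B]$ that is a tree and has no edge to $S$. A *leaf* of it is a vertex with at most one neighbour in it.
* A *witness* for a non-edge $uv$ consists of disjoint pairs $P\subseteq N(u)$ and $Q\subseteq N(v)$, its *sides*, that are complete to each other. Every non-edge has a witness.

With $H=G[S\cup B]$, counting edges gives
$$e(G)=3n-6-q+e(H)-|B|.\tag{2}$$

Let $u,v$ be ends of different paths of $G[A]$. The sides of a witness for $uv$ cannot both meet $A$. Neither side equals $S$, since the other side would then lie in $A$. So, up to exchanging $u$ and $v$, the witness has one of two types.

* **Type α.** $P,Q\subseteq S\cup B$, and both meet $B$.
* **Type β.** $P\subseteq S\cup B$ meets $B$, and $Q=\{a,z\}$, where $a$ is the neighbour of $v$ in $A$ and $z\in S\cup B$. The vertices of $P\cap B$ have label $\{u,a\}$. We call them *markers*.

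### 4.1. Free trees

**Lemma 7.** There are at most two free trees. If all vertices of some free tree have the same label, then $e(G)\ge3n-9$.

*Proof.* Say that $y$ *covers* a pair in $A$ if two neighbours of $y$ are complete to that pair. If $x,y$ lie in different free trees, the sides of their witness cannot both meet $B$. So one of $x,y$ covers the label of the other.

A leaf $x$ has at most three neighbours, all outside $S$, and any two pairs of them intersect. So $x$ covers at most one pair. It does not cover its own label $\ell$.

No vertex of another free tree has label $\ell$. Otherwise, every such vertex would cover $\ell$ and so have two tree-neighbours with label $\ell$, producing a cycle. Thus a vertex $y$ of another free tree can cover $\ell$ only through its two shadows, in which case $x$ also covers $\pi(y)$.

So $x$ covers the labels of all vertices in the other free trees, and these labels coincide. But we have just shown that the label of a leaf cannot occur in a different free tree. Hence there are at most two free trees. It follows that $e(H)\ge|B|-2$, and by (2), $e(G)\ge3n-9$ whenever some root has $q\le1$.

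Now suppose a free tree $T$ has constant label $\ell$. Let $x$ be a leaf of $T$, let $y\notin T\cup\ell$, and take a witness $(P,Q)$ for $xy$. The side $P$ meets $\ell$. If it also met $T$, then $Q=\ell$, contradicting disjointness. So $P=\ell$, and $y$ has two neighbours complete to $\ell$. Thus $\ell$ is itself a root, and $T$ is its only path. ∎

**From now on, assume that no free tree has constant label.** In particular, every vertex of $B$ has a neighbour in $H$.

### 4.2. Some $x\in B$ has exactly one neighbour $c\in B$ and none in $S$

Put $\ell=\pi(x)$ and $N=N(x)=\ell+c$. Let $Z$ be the set of vertices outside $N[x]$ with at least two neighbours in $N$, and let $L=Z\cap A$. Note that $S\subseteq Z$.

For each $y\notin N[x]$, fix a witness $P_y\subseteq N$, $Q_y\subseteq N(y)$ for $xy$, choosing $(\ell,S)$ when $y\in A$. Then $Q_y\subseteq Z\cup N$. Each such $y$ *owns* two edges:

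* if $y\in Z$, two of its edges to $N$, namely those to $\ell$ if it has both;
* if $y\notin Z$, its edges to $Q_y$.

No edge is owned twice. Let $J$ be $G-x$ with the owned edges deleted, and let $\tau$ be its number of tree components. Then
$$e(G)=3+2(n-4)+e(J)\ge3n-6-\tau,\tag{3}$$
with equality only if every other component of $J$ has exactly one cycle. Suppose for a contradiction that $e(G)\le3n-10$, so $\tau\ge4$.

The ownership rules give two facts.

* **(J1)** All edges inside $Z$, inside $N$, or between $S$ and $c$ lie in $J$.
* **(J2)** Every edge from $A\setminus(\ell\cup L)$ to a vertex outside $S$ lies in $J$.

Call a tree component of $J$ *outer* if it avoids $N$ and does not contain both vertices of $S$. By (J1), an outer tree avoids $L$.

**Claim 1.** Every outer tree $T$ meets $A$.

*Proof.* Suppose not. Then each vertex of $T\cap B$ owns both its edges to $A$. So every $y\in T\cap Z$ is complete to $\ell$. It is not adjacent to $c$, as that edge would lie in $J$.

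For such $y$, (J1) gives $Q_y\cap Z\subseteq T$. If $c\in P_y$, then $Q_y\subseteq N\setminus P_y$, which is impossible. So $P_y=\ell$ and $Q_y\subseteq T\cap Z$. Since $T$ has no cycle, $T\cap Z$ must be empty.

Thus $T$ is a free tree, and $Q_y=\pi(y)$ for all $y\in T$. Any two pairs $P_y,P_{y'}$ share a vertex $w\in N$, and then $\pi(y)=\pi(w)=\pi(y')$. So $T$ has constant label, a contradiction. ∎

By (J2), an outer tree $T$ meets $A$ in a union of paths of $G[A]$, and it contains all their neighbours in $B$. Regard each vertex of $B$ with both shadows in $T$ as an edge between these paths. This gives a forest. Let $v_T$ be an end of a path that has degree at most one in this forest. Then

$(*)$ at most one neighbour $z\in B\setminus Z$ of $v_T$ has $Q_z\subseteq S\cup B$.

**Claim 2.** There is at most one outer tree.

*Proof.* Suppose $T,T'$ are distinct outer trees, and take a witness $(P,Q)$ for $u=v_T$ and $v=v_{T'}$. A marker would lie in both trees, so the type is α, with $P\cap B\subseteq T$ and $Q\cap B\subseteq T'$. Every edge between these two sets is owned, so it has exactly one end in $Z$. By symmetry, assume that $P\subseteq Z$ and that $Q\cap B$ avoids $Z$.

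If $Q$ contains $h\in S$, both edges from $h$ to $P$ lie in $J$. Then $T$ contains a 4-cycle if $P\subseteq B$, and contains $S$ otherwise. Both are impossible, so $Q=\{z,z'\}\subseteq B$.

By $(*)$, we may assume $Q_z\neq P$. So an edge from $z$ to $P$ lies in $J$. This forces $P=\{b,h\}$ with $b\in B$ and $h\in S\cap T'$. The edge $z'h$ is not in $J$, as otherwise $vzhz'$ is a cycle in $T'$. Hence $Q_{z'}=P$.

Since $b$ has the shadow $u\notin\ell$, we have $P_{z'}\ne\ell$, so $c\in P_{z'}$. Then $hc\in E(J)$, and $T'$ meets $N$, a contradiction. ∎

At most two tree components therefore avoid $N$. Since $\tau\ge4$, the graph $G[N]$ is disconnected. Hence no vertex of $N$ has two neighbours in $N$, and $Q_y\subseteq Z$ for all $y$. So every owned edge has an end in $Z$, and $G[Z]$ has minimum degree at least $2$. In particular, tree components avoid $Z$.

It follows that $\tau=4$. The tree components are one outer tree $T$ and three distinct trees $T_w\ni w$, for $w\in N$. Consequently, $N$ is independent, and every vertex of $Z$ has exactly two neighbours in $N$. Equality holds in (3), so $G[Z]$ is 2-regular.

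**Claim 3.** If some $T_w$ contains a whole component of $G[A]$ with all its edges, then $L=\emptyset$ and that component meets $\ell$.

*Proof.* The component is a path. Let $u$ be an end of it, and take a witness $(P,Q)$ for $uv_T$. A marker would lie in $T$ and be joined to $T_w$ in $J$, so the type is α.

We have $Q\cap B\subseteq T$, so $x\notin P$. A vertex of $P\setminus Z$ would join $u$ to $T$ in $J$, so $P\subseteq Z$. Hence each $z\in Q\cap B$ has $Q_z=P$. By $(*)$, $Q$ contains some $h\in S$. The two neighbours of $h$ in $Z$ then form $P$, which avoids $A$. So $L=\emptyset$.

For $b\in P\cap B$, the edge $bu$ is not in $J$. Only $b$ can own it, so $u\in\ell$. ∎

If $c$ had a shadow outside $L$, then $T_c$ would contain that shadow and, by (J2), its whole component of $G[A]$. This contradicts Claim 3, since $T_c$ avoids $\ell$. So $\pi(c)\subseteq L$. As $G[Z]$ is 2-regular, $L=\pi(c)=Q_h$ for $h\in S$.

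Write $\ell=\{a_1,a_2\}$ with $a_1\in P_h$. Both vertices of $L$ are adjacent to $c$ and $a_1$, and hence not to $a_2$. So the only owned edges of $G[A]$ join $L$ to $a_1$. The tree $T_{a_2}$ avoids $L+a_1$, so it contains the whole component of $a_2$ in $G[A]$. Since $L\neq\emptyset$, this contradicts Claim 3.

### 4.3. Every vertex of $B$ has a neighbour in $S$ or two neighbours in $B$

For $y\in B$, let $d_B(y)$ and $d_S(y)\le1$ count its neighbours in $B$ and $S$. Give $y$ the charge $d_B(y)+2d_S(y)-2\ge0$. If $S$ is an edge, give that edge charge $2$. The total charge is $2(e(H)-|B|)$.

Choose one end of each path of $G[A]$, forming a set $U$ of size $q$. Fix a witness for each pair in $U$. We show that all pairs but at most one can be paid $1/3$. Since $q^2-13q+46>0$, this gives
$$2(e(H)-|B|)\ge\frac13\left(\binom q2-1\right)>2q-8 .$$
Then $e(H)-|B|\ge q-3$, and (2) finishes the proof.

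**The rules.** Call $y\in B$ *plain* if $d_B(y)=2$ and $d_S(y)=0$. A non-plain vertex sends charge to each incident edge of $G[B]$. It sends $2/3$ if it has a neighbour in $S$, and $1/3$ otherwise. It can afford this. Moreover, it retains at least $1/3$ if
$$d_S(y)=1\text{ and }d_B(y)\ge1,\qquad\text{or}\qquad d_B(y)\ge4.\tag{4}$$
A marker satisfying (4) pays $1/3$ directly to its pair, which is determined by its label.

A pair *uses* an edge of $G[B]$ if that edge joins the two sides of its witness. Each edge divides its charge equally among the pairs using it. There are at most four such pairs. There are at most two if one end is a marker, since a marker has only one shadow in $U$.

Call a pair *exceptional* if some component of $H$ is a 3-cycle or 4-cycle of plain vertices, more than half of which have a common label meeting both paths of the pair. We show that every non-exceptional pair $\{u,v\}$ is paid.

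**Type α, with $P\cup Q$ meeting $S$.** The used edges carry at least $4/3$ in total, so the pair is paid.

**Type α, with $P\cup Q\subseteq B$.** The same holds if two of the four vertices are non-plain. Otherwise, we may assume that $P=\{b,b'\}$ consists of plain vertices. Then $b,b'$ are non-adjacent. So are the two vertices of $Q$, as one of them is plain.

The sides of a witness for $bb'$ cannot both meet $Q$, so one side is a label, say $\pi(b)$. The other side lies in $N(u)$, so it is not contained in $A$ and must meet $Q$. This forces $\pi(b)=\{u,v\}$. No vertex of $A$ is adjacent to both $u$ and $v$. So the other side is $Q$, and both its vertices have label $\{u,v\}$.

The edges from $b$ to $Q$ are therefore used by this pair alone. The pair is paid unless all four vertices are plain, in which case it is exceptional.

**Type β, with $z\in S$.** A marker with a neighbour in $B$ satisfies (4) and pays. So suppose every marker of the pair has degree $3$.

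Over all pairs, at most one marker of degree $3$ is adjacent to a given $z\in S$. Indeed, in a witness for two such markers, one side avoids $z$ and is therefore a marker's label. The other side then contains a vertex of $A$ adjacent to two different paths, which is impossible.

Hence $P$ contains the other vertex of $S$, so $S$ is an edge. There are at most two such pairs, and that edge pays them.

**Type β, with $z\in B$ and $P$ meeting $S$.** The used edge receives $2/3$ from $z$, so the pair is paid.

**Type β, with $z\in B$ and $P=\{b,b'\}\subseteq B$.** The pair is paid if $z$ is non-plain, or if both $b,b'$ are non-plain. So assume that $z$ and $b'$ are plain.

Suppose $b,b'$ are non-adjacent. Their common label $\{u,a\}$ is not an edge, so one side of their witness lies in $S\cup B$. The witness avoids $z$, since the opposite side would be $\pi(z)$, which contains $v$. As $b'$ is plain, we conclude:

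$(**)$ if $bb'\notin E(G)$, then the side of $b$ in any witness for $bb'$ lies in $(S\cup B)\setminus\{z\}$.

So if $b$ is plain, then $b,b',z$ form a triangle and the pair is exceptional. If $b$ is non-plain, the pair is paid unless another pair also uses $bz$.

That other pair must be $\{u,v'\}$, where $\pi(z)=\{v,v'\}\subseteq U$. Neither $b$ nor $z$ is a marker for it, so its witness has type α. Since $z$ is plain, the sides are $\{b,b'\}$ and $\{z,z'\}$, with $z'$ adjacent to $v'$. Thus $N(b')=\{u,a,z,z'\}$, $z'\in B$, and $bb'\notin E(G)$.

In a witness for $bb'$, the side of $b$ avoids $z'$. Otherwise, the opposite side would be $\{u,a\}$, which is not $\pi(z')$. By $(**)$, $b$ therefore has at least four neighbours in $H$. It satisfies (4) and pays.

**At most one pair is exceptional.** Two exceptional pairs give distinct majority labels $\ell,\ell^*$, and hence distinct components $C,C^*$. Choose $b\in C$ with label $\ell$ and with a neighbour of label $\ell$. Choose $b^*\in C^*$ likewise.

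The sides of a witness for $bb^*$ cannot both meet $B$, so we may assume that the side of $b$ is $\ell$. No vertex of $A$ is complete to $\ell$. Hence both neighbours of $b^*$ in $C^*$ have label $\ell$, contradicting the choice of $b^*$.

This proves Proposition 6, and with it Theorem 1. ∎
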